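\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bbox}{\hfill\rule[-2pt]{5pt}{10pt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ext}{Ext}

\title[Deformation types of weak Fano threefolds]{On the deformation types of weak Fano threefolds of arbitrary Picard rank}
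\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study projective small resolutions of anti-canonically embedded terminal Gorenstein Fano threefolds of genus at least four, with no restriction on the Picard rank. Leaving aside two classes of Picard rank two, we give a complete set of invariants up to flops and deformations: the Hilbert function of the Cox ring, with its canonical class, and a connected component of a moduli space of K3 surfaces. The last invariant is redundant in Picard rank at most nine. We also prove that, after flops, each of these threefolds is an iterated blowing-up of a Gorenstein Mori fiber space at points and non-singular curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\C$.
A \textit{weak Fano} threefold is a non-singular projective threefold $X$ with $-K_X$ nef and big.
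Let $\psi\colon X\to\ol X$ be the morphism onto its anti-canonical model.
We say that $X$ is \textit{of the principal series} if $\psi$ contracts no divisor and $-K_{\ol X}$ is very ample.
Then $\ol X\subset\P^{g+1}$ is a terminal Gorenstein Fano threefold of degree $2g-2$ with $\Cl(\ol X)=\Pic(X)$, and $g$ is called the \textit{genus}.
By \cite{Min01}, every anti-canonically embedded terminal Gorenstein Fano threefold deforms, together with its class group, to such an $\ol X$.

Weak Fano threefolds are classified by sorting them into classes according to numerical invariants.
One then wants to construct the members of each class, and to know whether they form a single deformation family.
The following results are known.
\begin{itemize}
\item Fano threefolds form 105 irreducible families, by Iskovskikh and Mori--Mukai \cite{MM86}. Each is an iterated blowing-up of a primitive one.
\item In Picard rank two, the numerical possibilities are listed in \cite{JPR05,JPR11,Tak22,CM13}. Examples are constructed there and in \cite{BL12,ACM17,Fuk16,CM26}, often from lattices of K3 surfaces. Fukuoka \cite{Fuk16} constructed those that were missing among del Pezzo fibrations.
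\item In higher rank there are classifications under additional hypotheses, for example when $K_X$ is divisible by two \cite{JP08}. Prokhorov \cite{Pro05} and Kaloghiros \cite{Kal11} used the minimal model program to bound the degree and the rank. This program stays in the Gorenstein category if $\ol X$ contains no plane, but may leave it otherwise.
\item A prime Fano threefold of genus 12 can be recovered from a K3 section. This goes back to Mukai; see \cite{BKM25}, and \cite{KLPZ26} for K-semistable degenerations.
\end{itemize}
We know of no earlier criterion for deformation equivalence in arbitrary Picard rank. Our main theorem is such a criterion.

We equip $N=\Pic(X)$ with the form $(-K_X).L.L'$.
A general $S\in|-K_X|$ is a K3 surface with a primitive embedding $N\subset\Pic(S)$ under which $-K_X$ is ample.
Let $\mc K$ be the moduli space of K3 surfaces with such an embedding.
Then $X$ determines a connected component of $\mc K$.

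We call $X$ \textit{exceptional} if $g\ge4$, $\rho(X)=2$, and both $X$ and its flop are del Pezzo fibrations of degree 6.
These are the classes (B-iii-1) and (B-iii-2) of \cite{Fuk16}.

\begin{thm}\label{main}
Let $X$ and $X'$ be weak Fano threefolds of the principal series. Assume that $X$ has genus at least $4$ and is not exceptional.
An isomorphism $\theta\colon\Pic(X)\to\Pic(X')$ is induced by a chain of flops and deformations within the principal series if and only if the following hold.
\begin{enumerate}
\item[(i)] $\theta(K_X)=K_{X'}$, and $h^0(X,L)=h^0(X',\theta L)$ for all $L\in\Pic(X)$.
\item[(ii)] $X$ and $X'$ determine the same component of $\mc K$.
\end{enumerate}
Condition \textup{(i)} implies that $\theta$ is an isometry, so that \textup{(ii)} makes sense. If $\rho(X)\le9$, then \textup{(i)} implies \textup{(ii)}.
\end{thm}

The function $L\mapsto h^0(X,L)$ is the Hilbert function of the Cox ring.
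It amounts to finitely many data: the nef cones and Riemann--Roch polynomials of the flops of $X$, and the classes of their exceptional divisors (see the proof of Lemma~\ref{invariance}).
It cannot be replaced by the cubic form and the nef cone of $X$.
Indeed, these agree for the classes (B-i-2) and (B-iii-2), whose members constructed in \cite{Fuk16} have $h^{1,2}=3$ and $4$.

Theorem~\ref{main} is deduced from two further results.
The first is a structure theorem of Mori--Mukai type, which allows $\ol X$ to contain planes.

\begin{thm}\label{structure}
Let $X$ be of the principal series, of genus at least $4$, and not exceptional.
After flops there is a sequence
\[X=W_n\to\dots\to W_1\to W_0=V\xrightarrow{\ f\ }B,\]
where $f$ is one of the Mori fiber spaces in TABLE~\ref{table}.
Starting from $V$, one first blows up its singular points, which resolves them, then non-singular points, and finally non-singular curves.
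\end{thm}

\begin{table}[ht]
\caption{\textbf{Standard models}}\label{table}
\begin{tabular}{|c||l|l|c|}
\hline
Name & $f\colon V\to B$ & Condition & Pencil\\
\hline\hline
(P) & $\P^1$-bundle or $\P^2$-bundle & & \S\ref{ss:PQ}\\ \hline
(Q) & quadric fibration & & \S\ref{ss:PQ}\\ \hline
(C) & conic bundle, $V$ non-singular & $H^1(2K_B+\Delta)=0$ & \S\ref{ss:C}\\ \hline
(D) & del Pezzo fibration & $h^0(-K_V-F)\le2$, & \S\ref{ss:D}\\
 & of degree $3$, $4$ or $5$ & $h^0(-K_V-2F)=0$ & \\ \hline
(F) & Fano threefold, $\rho(V)=1$ & & \S\ref{ss:F}\\ \hline
\end{tabular}
\end{table}

\begin{center}\textbf{Notation for TABLE \ref{table}.}\end{center}
\begin{itemize}
\item In every row $V$ has \textit{mild singularities}. This means that $V$ is factorial, terminal and Gorenstein, and that the tangent cone at each singular point is a quadric of rank at least 3.
\item $\Delta$ is the discriminant curve, and $F$ is a fiber over $B=\P^1$.
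\item The last column shows where Proposition~\ref{pencil} is proved for that row.
\end{itemize}

The second result describes the threefolds through a fixed K3 surface.

\begin{thm}\label{torelli}
Let $X$, $X'$ and $\theta$ be as in Theorem~\ref{main}, and assume \textup{(i)}.
Let $S\in|-K_X|$ be general. Suppose that $S$ is also embedded in $X'$ as an anti-canonical divisor, with $L|_S\simeq(\theta L)|_S$ for all $L$.
Then, after flops, $X$ and $X'$ are fibers of a family of threefolds of the principal series over an open set $T\subset\A^1$ which contains $S\times T$ as a relative anti-canonical divisor.
If $h^{1,2}(X)=0$, then $(\ol X,S)\simeq(\ol{X'},S)$.
\end{thm}

We do not list the Hilbert functions that occur.
We make no claim about quartics, hyperelliptic threefolds, threefolds with a crepant divisor, or the two exceptional classes.

Let us outline the proofs.
Since $|-K_X|$ is free, $X$ dominates the blowing-up of a base curve or of a mild singular point on any of its contractions, up to flops.
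So for Theorem~\ref{structure} it is enough to find one contraction that appears in TABLE~\ref{table}.
If $\ol X$ contains no plane, we follow \cite{Pro05,Kal11}, and we remove sextic del Pezzo fibrations by the passage to quadrics used in \cite{Fuk16}.
If $\ol X$ contains a plane, the hyperplanes through it cut out rational surfaces.
We use them to direct a minimal model program, an idea from \cite{CF93,Mel02,Pro05}, and then replace its possibly non-Gorenstein output by a standard model.

For Theorem~\ref{torelli}, the Hilbert function transfers the sequence of blowings-up from $X$ to $X'$.
We join the two standard models by interpolating their equations, and we join the blown-up curves by pencils on $S$.
Finally, Beauville's theorem \cite{Bea04}, as extended in \cite{CHNP13}, lets us deform $X$ and $X'$ until they contain the same K3 surface. This gives Theorem~\ref{main}.

\begin{NaC}
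Our terminology for singularities and for the minimal model program (MMP) follows \cite{KM98}.
\begin{itemize}
\item $X$ is always of the principal series. We set $H:=-K_X$, and $S\in|H|$ is general. Note that $H^2.G>0$ for every prime divisor $G$, and that $S$ misses the finitely many $K_X$-trivial curves.
\item A \textit{plane} on $X$ is a prime divisor $\Pi$ with $H^2.\Pi=1$.
\item A linear system is \textit{mobile} if it has no fixed component.
\item Conic bundles and del Pezzo fibrations have relative Picard rank one.
\item $\P(\mc E):=\operatorname{Proj}\Sym^\bullet\mc E$.
\end{itemize}
\end{NaC}

\section{Preliminaries}
\subsection{Contractions of weak Fano threefolds}
The threefold $X$ is a Mori dream space \cite{HK00,BCHM10}.
It has no flipping contraction \cite{Mor82}, and flops of terminal Gorenstein threefolds preserve the analytic types of the singularities \cite{Kol89}.
Hence all small $\Q$-factorial modifications of $X$ are obtained by flops and are of the principal series.
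We freely replace $X$ by one of them. In particular, a \textit{contraction of $X$} may be defined on any of them.

A \textit{model} of $X$ is a projective terminal $\Q$-factorial threefold $V$ with a birational map $X\dashrightarrow V$ which extracts no divisor.
After flops this map is a morphism $\mu$.
A model is again a Mori dream space, and a $K$-MMP starting from it passes through models.
We set $\mc M_V:=\mu_*|H|$ and $S_V:=\mu(S)$.
The pair $(V,S_V)$ is crepant to $(X,S)$, hence plt. So $S_V$ is normal, with minimal resolution $S$.
A model is \textit{standard} if it appears in TABLE~\ref{table}.

\begin{lem}\label{extract}
Let $V$ be a model of $X$ and $p\in V$ a singular point.
\begin{enumerate}
\item A divisor $E$ over $V$ lies on $X$ if and only if $a(E,V)-\mult_E\mc M_V<1$.
\item We have $p\in\Bs\mc M_V$. There are divisors with center $p$ and discrepancy at most $1$, and all of them lie on $X$.
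\item If $V$ has mild singularities, then $\Bl_pV$ is a model and is non-singular over $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The difference equals $a(E,X)$. This is a non-negative integer, and it vanishes exactly when $E$ lies on $X$. The point $p$ plays no role here.

(2) The center of every $\mu$-exceptional divisor lies in $\Bs\mc M_V$, since for such a divisor $\mult_E\mc M_V=a(E,V)>0$.
As $V$ is $\Q$-factorial, $\mu$ is an isomorphism over the complement of these centers. Hence $p\in\Bs\mc M_V$.
The divisors exist by \cite{Kaw93,Mar96}, and they lie on $X$ by (1).

(3) The singularity is $xy+z^2+w^k=0$.
Its blowing-up $W$ is terminal, and the exceptional divisor $E$ is an irreducible quadric of discrepancy $1$. So $W$ is a model.
A singular point of $W$ on $E$ must be the vertex of $E$, and it is a base point by (2).
Then $\mc M_W|_E\subset|\O_E(1)|$ does not map $E$ onto a surface. This is impossible because $\psi$ contracts no divisor.
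\end{proof}

\begin{lem}\label{chain}
Let $V$ be a model with mild singularities.
After flops, $X$ is obtained from $V$ by blowings-up as in Theorem~\ref{structure}.
The image of $S$ is non-singular once the points have been blown up, and the blown-up curves lie on it.
\end{lem}
\begin{proof}
Blowing up the singular points gives a non-singular model $W$, by Lemma~\ref{extract}~(3).
Consider the curves contracted by $X\to W$ which do not lie in a divisor mapped to a point.
They form a family of dimension at most one.
Each of them that is not $K_X$-trivial imposes at least two conditions on $|H|$.
So $S$ contains none of these curves, and $\operatorname{Sing}S_W$ lies in a finite set independent of $S$.
Hence $\mc M_W$ has multiplicity two at each singular point of $S_W$.
The blowing-up of such a point is a model by Lemma~\ref{extract}~(1).
Models have Picard rank at most $\rho(X)$, so by repeating this we reach $S_W=S$.

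If $X\to W$ is not an isomorphism, an exceptional divisor meets $S$ along an integral curve $C\subset\Bs\mc M_W$.
In local coordinates, $S=\{s=0\}$ and $C=\{s=h(u,v)=0\}$.
Then $\Bl_CW$ has a non-singular chart, which contains the proper transform of $S$, and a chart $\{sw=h(u,v)\}$, which misses it.
Thus $\Bl_CW$ is terminal and factorial, and it is a model by Lemma~\ref{extract}~(1).

This step only needs $W$ to be non-singular along $S$, so we repeat it until the Picard rank is $\rho(X)$.
The result is a flop of $X$, hence non-singular.
A singular point of one of the curves $C$ would have produced a singular point away from $S$ which survives to the end.
So all the curves are non-singular.
\end{proof}

\begin{lem}\label{surface}
After flops, a contraction $X\to B$ onto a surface factors as $X\to\wt B\to B$, where $\wt B\to B$ is birational and no divisor is mapped to a point of $\wt B$.
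The morphism $S\to\wt B$ is finite of degree two, and some non-singular model of $X$ is a conic bundle over $\wt B$.
\end{lem}
\begin{proof}
Suppose that a divisor is mapped to $b\in B$.
The hyperplane sections through $b$ pull back to $G+\mc L$, where $G\ne0$ lies over $b$ and $\mc L$ is mobile.
After flops over $B$, $\mc L$ is relatively semi-ample.
It is trivial on the general fiber, so it defines $X\to B_1\to B$ with $B_1\to B$ birational.
No multiple of $G$ is a pull-back from $B$, so $\rho(B_1)>\rho(B)$.
Repeating this gives $\wt B$.

The general fibers of $X\to\wt B$ are conics in $\P^{g+1}$ and impose three conditions on $|H|$.
The remaining curves in fibers form a family of dimension at most one.
So, as above, $S$ contains no curve in a fiber.

An MMP over $\wt B$ ends with a Mori fiber space $V$ whose base is $\wt B$, since no divisor is mapped to a point.
For the same reason $V$ is non-singular, by Lemma~\ref{extract}~(2).
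\end{proof}

\subsection{Hilbert functions}
The next lemma is a variant of results in \cite{dFH11}.

\begin{lem}\label{invariance}
In a family $\{X_t\}$ of threefolds of the principal series, $h^0(X_t,L)$ is locally constant for every $L$.
\end{lem}
\begin{proof}
By semicontinuity, it is enough to prove $h^0(X_t,L)\ge h^0(X_0,L)$ for small $t$ when $L$ is effective on $X_0$.
We use induction on $H^2.L$.
Flops of $X_0$ extend to the family \cite[Theorem~11.10]{KM92}.
So we may assume that $L$ is nef on $X_0$, or negative on a $K$-negative ray which contracts a divisor $E$.
In the first case the higher cohomology of $L$ vanishes, and we are done.
In the second case $H^1(E,\O_E(E))=0$ by the list in \cite{Mor82}, so $E$ deforms to $X_t$. Hence
\[h^0(X_t,L)\ge h^0(X_t,L-E)\ge h^0(X_0,L-E)=h^0(X_0,L).\qedhere\]
\end{proof}

\begin{lem}\label{cones}
If $\theta$ satisfies \textup{(i)}, then after flops of $X'$ it identifies the nef cones and the cubic forms of $X$ and $X'$.
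\end{lem}
\begin{proof}
An effective class $L$ is mobile if and only if $h^0(L-G)<h^0(L)$ for every effective class $G\ne0$.
So $\theta$ preserves the movable cone. It also preserves the volume function.
The movable cone is the union of the nef cones of the flops, and on each of these the volume is the cubic form.
It remains to see that adjacent cones carry different cubic forms.

Let $X\dashrightarrow X^+$ be an extremal flop and $D$ an ample divisor on $X$, with transform $D^+$.
Let $p,q$ be the projections from the normalized graph.
The divisor $G=q^*D^+-p^*D$ is effective and non-zero, and each component is finite over the product of a flopping curve and a flopped curve.
Therefore $D^3-(D^+)^3=G.p^*D.q^*(-D^+)>0$.
\end{proof}

\subsection{Anti-canonical K3 surfaces}
\begin{thm}[{\cite{Bea04}, \cite[\S\S5--6]{CHNP13}, \cite{Nik79}}]\label{K3}
The following hold.
\begin{enumerate}
\item The restriction $N=\Pic(X)\to\Pic(S)$ is a primitive embedding.
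\item The moduli stack of pairs $(X,S)$ marked by $N$ is smooth, and each of its components dominates a component of $\mc K$.
\item Let $\ell$ be the minimal number of generators of $N^\vee/N$. If $\rho(X)+\ell\le19$, and in particular if $\rho(X)\le9$, then $\mc K$ is connected.
\end{enumerate}
\end{thm}
For (3), the primitive embedding of $N$ in the K3 lattice is unique, and $N^\perp$ has a hyperbolic plane $U$ as a direct summand \cite[1.14.4, 1.13.5]{Nik79}.
The isometry which is $-1$ on $U$ and $1$ on $U^\perp$ exchanges the two components of the period domain.

\section{Constructions of standard models}
In this section we assume $g\ge4$ and show that $X$ has a standard model unless it is exceptional.
Together with Lemma~\ref{chain}, this proves Theorem~\ref{structure}.

\subsection{Divisors of large index}
\begin{lem}\label{step}
Let $V$ be a terminal $\Q$-factorial projective threefold and $D$ a nef Cartier divisor.
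Let $R$ be a birational extremal ray with $(K_V+D).R<0$.
Then the transform of $D$ under the divisorial contraction or flip of $R$ is nef and Cartier. The same holds over a base.
\end{lem}
\begin{proof}
If $D.R=0$, then $D$ descends along the contraction of $R$.
If $D.R>0$, the contraction is a weighted blowing-up of a non-singular point \cite[Theorem~1.1]{AT14}.
\end{proof}

\begin{lem}\label{index}
Let $X\to Z$ be a contraction onto a point or $\P^1$.
Let $D$ be a divisor which is nef and big over $Z$, such that $K_X+2D$ is not big over $Z$. Then one of the following holds.
\begin{enumerate}
\item $X$ has a standard model.
\item $Z$ is a point, $K_X+2D$ is pseudo-effective, and some model $V$ is a singular Gorenstein Fano threefold of index two with $\rho(V)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
We work over $Z$.
The divisor $K+(2-\varepsilon)D$ is not nef for any $\varepsilon>0$.
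So there is an extremal ray $R$ with $K.R<0$ and $(K+2D).R\le0$.
If $R$ is birational, we contract or flip it.
By Lemma~\ref{step}, $D$ stays nef, big and Cartier.
The divisor $K+2D$ stays non-big, and it cannot become pseudo-effective if it was not so before.
We end with a Mori fiber space $f\colon V\to B$ such that $D$ is $f$-ample and $-(K_V+2D)$ is $f$-nef.

Assume $\dim B=2$. Then $D$ has degree one on the generic fiber.
Hence the conic bundle given by Lemma~\ref{surface} has a relatively ample divisor of degree one. It is of type (P).

Assume $\dim B=1$. The general fiber is $(\P^2,\O(1))$ or $(\P^1\times\P^1,\O(1,1))$, and all fibers are irreducible and Cohen--Macaulay.
A non-reduced fiber would be $2G$ with $D^2.G=1$ and $K_V.D.G=-2$.
For large odd $n$, take a general very ample divisor which equals $nD$ modulo fibers.
It is a non-singular surface, on which $G$ cuts a curve of square $0$ and canonical degree $n(n-2)$.
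This contradicts the adjunction formula, since $n(n-2)$ is odd.
So all fibers are integral.
By semicontinuity they have $\Delta$-genus zero, hence are planes or quadrics of rank at least 3 \cite{Fuj90}.
Thus $V$ is of type (P) or (Q).

Assume that $B$ is a point, and write $-K_V\equiv rD$ with $r\ge2$.
Since $h^0(K_V+D)=0$, the Riemann--Roch and vanishing theorems give
\[h^0(K_V+2D)=1+\tfrac12(K_V+2D).D^2\quad\text{and}\quad h^0(D)=2-\tfrac12K_V.D^2.\]
If $r=2$, then $-K_V\sim2D$. So $V$ is non-singular, hence of type (F), or (2) holds.
If $r>2$, then $h^0(D)=D^3+3$.
As $V$ is terminal and $\Q$-factorial with $\rho(V)=1$, it is $\P^3$, a non-singular quadric, or the cone over the Veronese surface \cite{Fuj90}.
In the last case, the blowing-up of the vertex is a model by Lemma~\ref{extract}~(2), and it is of type (P).
\end{proof}

\begin{lem}\label{fiber}
Let $W$ be a model with a contraction onto $\P^1$, and let $F$ be a general fiber.
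Suppose that $W$ has a Weil divisor $D$ such that $D|_F$ is free and big, and $K_F+2D|_F$ is not big.
Then $X$ has a standard model.
\end{lem}
\begin{proof}
Take the proper transform on $X$ of the mobile part of $|D+mF|$ for $m\gg0$.
After flops over $\P^1$ it satisfies the hypotheses of Lemma~\ref{index} with $Z=\P^1$.
\end{proof}

\subsection{Contractions onto surfaces}
\begin{prop}\label{conic}
If $X$ has a contraction onto a surface, then it has a standard model.
\end{prop}
\begin{proof}
By Lemma~\ref{surface}, some non-singular model is a conic bundle $f\colon V\to B$. We choose one with $\rho(B)$ minimal.
We use the following standard facts \cite[\S3]{Pro18}.
The surface $B$ is non-singular and rational, $V$ is defined by a quadratic form $q$ on a bundle of rank three, and $\Delta$ is nodal.
The preimage of every irreducible curve is irreducible. Each non-singular rational component of $\Delta$ meets the rest of $\Delta$ in at least two points.

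Suppose that $e$ is a curve with $e^2<0$ and $(2K_B+\Delta).e<0$.
If $e\subset\Delta$, then $(K_B+\Delta).e\ge0$. So in any case $K_B.e<0$.
Hence $e$ is a $(-1)$-curve with $\Delta.e\le1$.
Let $B\to B_1$ contract $e$ to $b$.
The bundle and the form $q$ extend from $B_1\setminus\{b\}$ to $B_1$. They define a threefold $V_1\to B_1$ with discriminant $\Delta_1$.

If $e\not\subset\Delta$, then $\mult_b\Delta_1\le1$ and $V_1$ is a non-singular conic bundle.
If $e\subset\Delta$, then $b$ is a node of $\Delta_1$, so $q(b)$ has rank 1 or 2.
In rank 2 there is a local analytic section at $b$.
It would select one component of the general fiber over $e$, contrary to the irreducibility of $f^{-1}(e)$.
So locally $q=x^2+\alpha y^2+2\beta yz+\gamma z^2$ with $\alpha,\beta,\gamma\in\mathfrak m_b$.
If $V_1$ were singular over $b$, we could arrange $\alpha\in\mathfrak m_b^2$, and $\alpha\gamma-\beta^2$ would not define a node.
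Thus in both cases $V_1$ is a non-singular conic bundle and a model. This contradicts the minimality of $\rho(B)$.

By the cone theorem for $(B,\frac12\Delta)$, there are now three possibilities.
\begin{itemize}
\item $2K_B+\Delta$ is nef. The surface $B$ is of Fano type, being a contraction of $X$ \cite[Lemma~2.8]{PS09}. So nef line bundles on $B$ have no higher cohomology, and $V$ is of type (C).
\item $B=\P^2$. Then $V$ is of type (C).
\item $B$ is a Hirzebruch surface with a ruling $l$ such that $\Delta.l\le3$.
\end{itemize}
Consider the last case.
If $\Delta.l=3$, then $2K_B+\Delta$ has degree $-1$ on $l$, so $V$ is of type (C).
If $\Delta.l\le1$, the facts above force $\Delta=0$, so $V$ is of type (P).
If $\Delta.l=2$, a general $F=f^{-1}(l)$ is a del Pezzo surface of degree 6, since its preimage on $X$ is a del Pezzo surface.
Let $\sigma\subset B$ be a section and set $D:=-K_V-f^*\sigma$.
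Then $D|_F$ is the pull-back of $\O(1,1)$ under a contraction $F\to\P^1\times\P^1$, and Lemma~\ref{fiber} applies.
\end{proof}

\begin{lem}\label{mobile}
Let $L$ be a mobile divisor on $X$ such that the image of $X$ under $|L|$ has dimension at least two.
If $K_X+2L$ is not big, then $X$ has a standard model.
\end{lem}
\begin{proof}
After flops $L$ is semi-ample. If it is not big, we apply Proposition~\ref{conic}.
Otherwise we apply Lemma~\ref{index}, and we may assume that its second alternative holds.
This already proves the lemma when $K_X+2L$ is not pseudo-effective.

Let $V$ be the singular model, with $-K_V=2D$, and let $p$ be a singular point.
The system $|2D|$ contains $\mc M_V$, so it is birational. Hence $D^3\ge2$ and $|D|$ is free \cite{Fuj90}.
Let $L_1$ be the proper transform of the members of $|D|$ through $p$. It defines a map with image of dimension at least two.
Now $K_X+2L_1$ is equivalent to a divisor exceptional over $V$.
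This divisor has a negative coefficient at a divisor of discrepancy one over $p$, which lies on $X$ by Lemma~\ref{extract}.
So it is not pseudo-effective, and the case already proved applies to $L_1$.
\end{proof}

\subsection{Threefolds containing a plane}
\begin{prop}\label{plane}
If $X$ contains a plane $\Pi$, then it has a standard model.
\end{prop}
\begin{proof}
The threefold $\ol X$ has isolated hypersurface singularities, so the ideal of the plane $\psi(\Pi)$ is locally generated by two elements.
Its blowing-up is therefore small over $\ol X$. It is locally a hypersurface, hence normal.
A $\Q$-factorialization of it is a flop of $X$, so we may assume that $|H-\Pi|$ is free.
Let $D$ be a general member.
Since $\Pi\cap S$ is a line, we have
\[h^0(D)=g-1\quad\text{and}\quad H.D^2=2g-6>0.\]
If $D$ is not big, Proposition~\ref{conic} applies. So we assume that $D$ is big, which gives $g\ge5$.

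We run a $(K_X+D)$-MMP.
By Lemma~\ref{step}, $D$ stays nef and Cartier, so all steps are $K$-negative.
As $K_X+D\sim-\Pi$, we end with a model $V$ and a Mori fiber space $V\to B$ on which $\Pi$ and $D$ are relatively ample.
The pair $(V,D)$ is canonical.

If $\dim B=2$, we apply Proposition~\ref{conic}.
If $\dim B=1$, the anti-canonical class of the general fiber is the sum of the ample classes $D$ and $\Pi$.
So this fiber is a plane or a quadric, and one of the two classes is its hyperplane class. Then Lemma~\ref{fiber} applies.

Assume that $B$ is a point, and write $D\equiv a\Pi$ on $V$.
Since $(V,D)$ is canonical and $D$ is Cartier, $D$ misses the non-Gorenstein points \cite{Kaw93}.
Thus $D$ is a del Pezzo surface with Du Val singularities, and $-K_D=\Pi|_D$.
By Kawamata--Viehweg vanishing,
\[H^0(V,j\Pi)\to H^0(D,-jK_D)\]
is surjective for $j\ge0$.
If $K_D^2=1$, then $a=D^2.\Pi$ is an integer.
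We have $-K_V\equiv(a+1)\Pi$, so Lemma~\ref{mobile} applies to the proper transform of the mobile part of
\begin{itemize}
\item $|D|$, if $a\le1$;
\item $|\Pi|$, if $a>1$ and $K_D^2\ge2$;
\item $|2\Pi|$, if $a\ge3$ and $K_D^2=1$.
\end{itemize}

It remains to treat $a=2$ and $K_D^2=1$. Restricting to $D$, we find
\[h^0(V,\Pi)=2,\qquad h^0(V,D)=5,\qquad h^0(V,-K_V)\le2+7=9.\]
In particular $g\in\{5,6\}$, and a member of $|\Pi|$ imposes at most four conditions on $|-K_V|$.
Let $F$ be the proper transform on $X$ of the mobile part of this pencil, and let $L$ be the mobile part of $H-F$.
A moving curve on $S\subset\P^g$ has degree at least 3. Hence
\[h^0(L)\ge g-2\quad\text{and}\quad c:=H^2.L\le2g-5.\]
If $|L|$ were composed with a pencil, we would have $c\ge3(g-3)>2g-5$.
So its image has dimension at least two.
By Proposition~\ref{conic} we may assume that $L$ is big, and after flops that it is nef.

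The number $e:=H.L^2$ is even and positive. The Hodge index inequalities give
\[(2g-2)e\le c^2\quad\text{and}\quad cL^3\le e^2.\]
The first gives $e\le4$.
If $e=2$, then $c\ge4$ and $L^3\le1$. If $e=4$, then $c\ge6$ and $L^3\le2$.
In both cases $(K_X+2L).L^2\le0$. So $K_X+2L$ is not big, and Lemma~\ref{mobile} applies.
\end{proof}

\subsection{Threefolds containing no plane}
\begin{prop}\label{noplane}
If $X$ contains no plane and has no standard model, then it is exceptional.
\end{prop}
\begin{proof}
\textit{Step 1} (cf.\ \cite{Pro05,Kal11}).
Let $\mc W$ be the set of models $W$ with mild singularities and $-K_W$ nef. It contains $X$.
For a prime divisor $G$ on $W\in\mc W$, with proper transform $G_X$, we have $K_W^2.G\ge H^2.G_X\ge2$.
Hence $K_W$-trivial rays are small, and their flops stay in $\mc W$.

By \cite{Cut88}, a birational $K_W$-negative extremal contraction $W\to V$ contracts a divisor $E$.
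As $K_W^2.E\ge2$, it is the blowing-up of one of the following:
a non-singular point, a double point of rank at least 3, or a locally planar curve $C$ in the non-singular locus.
In the last case $-K_V.C=K_W^2.E+2p_a(C)-2\ge0$.
So $V\in\mc W$ in all cases.
The anti-canonical degree increases by $8$ in the first case, and by at least $2$ in the others.

No member of $\mc W$ has Picard rank one, and by Proposition~\ref{conic} none is a conic bundle.
So every member of rank at least three has a divisorial contraction after flops.
Every member of rank two is a del Pezzo fibration, and so is its flop.

\textit{Step 2.}
Let $V\in\mc W$ have rank two. Let $F,F'$ be the fiber classes of the two fibrations. They span the effective cone.
Both degrees are at least 3, because $|-K_V|$ is birational.
Degree 7 does not occur for a del Pezzo fibration, and degrees 8 and 9 are excluded by Lemma~\ref{fiber}.
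So the canonical classes of the general fibers are primitive.
All fibers are irreducible, and they are reduced because a section exists and the total space is factorial.
Hence $\Pic(V)=\Z K_V\oplus\Z F=\Z K_V\oplus\Z F'$, which gives
\[F+F'=-kK_V\quad\text{for some integer }k\ge1.\]
It follows that both fibrations have the same degree $d$, and that $(-K_V)^3=2d/k$.
Also $h^0(-K_V-F)\le2$ and $h^0(-K_V-2F)=0$.
As $V$ is not of type (D), we have $d=6$.
If $\rho(X)=2$, this says that $X$ is exceptional.

\textit{Step 3.}
Assume $\rho(X)\ge3$. We derive a contradiction.
Take $W\in\mc W$ of rank three and a divisorial contraction $W\to V$ with exceptional divisor $E$.
Since $(-K_V)^3>(-K_W)^3\ge6$, we have $k=1$ and $(-K_V)^3=12$.
Thus $\delta:=12-(-K_W)^3\le6$, and $E$ has discrepancy one.

On $\Pic(W)$ we use the even hyperbolic form $\pair{L}{L'}:=(-K_W).L.L'$, which is invariant under flops.
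Set $m:=\pair FE$ and $m':=\pair{F'}E$. Since $-K_W=F+F'-E$, we have
\begin{equation}\label{eq:delta}
\pair{-K_W}E=m+m'-\pair EE\ge2,\qquad \delta=2(m+m')-\pair EE.
\end{equation}

We claim that $m\ne1$.
Otherwise the general fiber of $W\to\P^1$ is a quintic del Pezzo surface on which $E$ cuts a line.
Then $-K_W-E$ restricts to the pull-back of $\O(1,1)$ from a quadric, as in \cite{Fuk16}, and Lemma~\ref{fiber} gives a standard model.

Suppose that the center of $E$ is a flopping curve $C$ of $V$.
Then $m'=-m<0$ and $\pair EE=-2$.
Let $j\ge1$ be the multiplicity of $|F'|$ along $C$.
The class $F'-jE$ is a fiber class on a flop of $W$, so its square $2jm-2j^2$ vanishes. Hence $j=m$.
On a general member of $|F|$, the system $|F'|$ cuts an anti-canonical pencil without fixed curves.
This pencil has $m$ base points of multiplicity at least $m$. So $m^3\le6$, which contradicts the claim.

Thus the center of $E$ is not a flopping curve. It meets none, since $-K_W$ is nef.
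The situation is therefore symmetric in $F$ and $F'$. We get $m,m'\ge0$ and $m,m'\ne1$.
By \eqref{eq:delta}, $m+m'\le\delta-2\le4$.
The Hodge index theorem gives $12\pair EE\le(m+m')^2$, so $\pair EE\le0$.
Then \eqref{eq:delta} gives $m+m'\le3$. So we may assume $m=0$.

Now $E$ lies in a fiber of $W\to\P^1$, which has one other component $E_1$.
After flops over $\P^1$ we can contract $E_1$, and we obtain $V_1\in\mc W$ of rank two.
As for $V$, the degree of $V_1$ is $12$ and its fibers are reduced. Hence $F=E+E_1$.
By the Hodge index theorem $\pair EE=\pair{E_1}{E_1}<0$, and by the list in Step 1 this number is $-2$.
Computing $\delta$ from both contractions, we find that $\pair{-K_W}E=\pair{-K_W}{E_1}$.
Their sum is 6, so both equal 3.
Then \eqref{eq:delta} gives $m'=1$, a contradiction.
\end{proof}

Propositions~\ref{plane} and \ref{noplane} and Lemma~\ref{chain} prove Theorem~\ref{structure}. \bbox

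\section{Constructions of deformations}
Let $X$, $X'$, $\theta$ and $S$ be as in Theorem~\ref{torelli}.
We identify the Picard groups by $\theta$.
Since $H|_S$ is ample, flops of $X$ and $X'$ do not affect $S$.

\subsection{Comparison of the two threefolds}\label{ss:compare}
Take a standard model and the sequence $X=W_n\to\dots\to W_0=V\to B$ of Lemma~\ref{chain}.
By Lemma~\ref{cones}, after flops the same faces of the nef cone define extremal contractions
\[X'=W_n'\to\dots\to W_0'=V'\to B',\]
and $\dim B'=\dim B$.

Let $A$ be ample on $W_i$.
The exceptional divisor $E$ of $W_{i+1}\to W_i$ is the smallest non-zero effective class on $W_{i+1}$ with $A^2.E=0$.
So the exceptional divisors correspond under $\theta$, and by descending induction so do the canonical classes.
By \cite{Mor82,Cut88}, the type of each contraction is determined by $A.E^2$ and $K^2.E$.
Hence $W'_{i+1}\to W'_i$ is a blowing-up of the same kind as $W_{i+1}\to W_i$, and $V'$ has mild singularities.

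The images of $S$ in $W_i$ and $W'_i$ are normal and are obtained by contracting the same curves.
We identify them and write $S_i$.
If the center is a point, then $E|_S$ is a non-zero divisor contracted by $S\to S_i$.
It is determined by its class, so the two centers are the same point of $S_i$.
If the centers are curves, they are linearly equivalent on $S_i=S$.

\begin{lem}
There is an isomorphism $B\simeq B'$ compatible with the maps from $S$.
\end{lem}
\begin{proof}
If $B=\P^1$, both maps from $S$ are the elliptic fibration given by the fiber class.
Let $B$ be a surface, and take $\wt B\to B$ as in Lemma~\ref{surface}.
Lemma~\ref{cones} gives a corresponding contraction of $X'$ onto a surface $\wt B'$ over $B'$.
An ample class of $\wt B$ pulls back to an ample class of $S$.
So $S\to\wt B'$ is also finite, and its degree is two.
Thus $\wt B=S/\iota$ and $\wt B'=S/\iota'$ for involutions $\iota$ and $\iota'$.

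Both quotients are rational.
Hence both involutions act on $H^2(S,\Q)$ as $1$ on $\Pic(\wt B)_\Q=\Pic(\wt B')_\Q$, and as $-1$ on its orthogonal complement.
Automorphisms of a K3 surface act faithfully on $H^2$, so $\iota=\iota'$.
Finally, $B$ and $B'$ are obtained from $S/\iota$ by the same semi-ample class.
\end{proof}

\begin{prop}\label{pencil}
There are an open set $T\subset\A^1$ containing $0$ and $1$, and a flat projective family $\{V_t\}_{t\in T}$ with $V_0=V$ and $V_1=V'$, such that the following hold.
\begin{enumerate}
\item The family contains $S_0\times T$ as a relative anti-canonical Cartier divisor.
\item Every $V_t$ is singular at the points of $\operatorname{Sing}V=\operatorname{Sing}V'\subset S_0$.
\end{enumerate}
\end{prop}

We prove this in \S\S\ref{ss:PQ}--\ref{ss:F}.
For (1), it is enough to find a family containing $S_0\times T$ which is flat at $t=0$ and $t=1$.
Indeed, the remaining conditions are open, since $H^1(\O_V)=H^1(\O_{V'})=0$.
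We write $s$ for the equation of $S_0$, and $f$ for all maps to $B$.

\subsection{Cases (P) and (Q)}\label{ss:PQ}
Let $D$ be a divisor which restricts to the hyperplane class of the fibers.
By the intersection numbers, $V'$ is of the same type as $V$, with the same $D$.
The divisor $D+K$ has no cohomology on the fibers, so
\[f_*\O_V(D)=f_*\O_{S_0}(D)=f_*\O_{V'}(D)=:\mc G.\]
In Case (P) we obtain $V=\P(\mc G)=V'$, compatibly with $S_0$.
In Case (Q), $V$ and $V'$ are relative quadrics in $\P(\mc G)$ which contain $S_0$.
Their canonical classes correspond, so they are linearly equivalent by adjunction.
The pencil that they span satisfies (1) and (2). \bbox

\subsection{Case (C)}\label{ss:C}
Here $V$ and $V'$ are non-singular, so (2) is empty.
Set $\mc E:=f_*\O_V(-K_V)$.
Then $V\subset\P(\mc E)$ is defined by some $q\in H^0(\Sym^2\mc E\otimes M)$.
Adjunction gives $M=-K_B-\det\mc E$. Since $\Delta\sim2\det\mc E+3M$, we have $M\sim2K_B+\Delta$.
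Define $\mc E'$, $q'$ and $s'$ in the same way for $V'$.

Both $\mc E/s$ and $\mc E'/s'$ equal $\mc E_0:=f_*\O_{S_0}(-K_V)$.
In particular, $M$ is the same for $V'$.
The images of $q$ and $q'$ both identify $M^{-1}$ with the kernel of $\Sym^2\mc E_0\to f_*\O_{S_0}(-2K_V)$.
After scaling, these images are equal.

The sheaf $\wt{\mc E}:=\mc E\times_{\mc E_0}\mc E'$ is an extension of $\mc E$ by $\O_B$, hence locally free of rank four.
It has sections $s,s'$ with $\wt{\mc E}/s'=\mc E$ and $\wt{\mc E}/s=\mc E'$.
They form a regular sequence in $\Sym^\bullet\wt{\mc E}$, so there is an exact sequence
\[0\to\O_B\cdot ss'\to\Sym^2\wt{\mc E}\to\Sym^2\mc E\times_{\Sym^2\mc E_0}\Sym^2\mc E'\to0.\]
Since $H^1(B,M)=0$, the pair $(q,q')$ lifts to $\wt q\in H^0(\Sym^2\wt{\mc E}\otimes M)$.
The complete intersections
\[V_t:=\{\wt q=0,\ (1-t)s'=ts\}\subset\P(\wt{\mc E})\]
form the required family. \bbox

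\subsection{Case (D)}\label{ss:D}
We begin with two remarks, which are also used in Case (F).

First, the equations of $V_t$ will have the form
\begin{equation}\label{eq:linear}
h+s\bigl((1-t)h_0+th_1\bigr)+(\text{terms divisible by }s^2),
\end{equation}
where $s$ is a coordinate and $h$ runs over the equations of $S_0$. This implies (2).
Indeed, a singular point $p$ of $V$ is a Du Val singular point of $S_0$, so $\dim T_pS_0=3$.
Thus $V_t$ is singular at $p$ exactly when it has a tangent vector there with $ds=1$.
If $v_0$ and $v_1$ are such vectors for $V$ and $V'$, then $(1-t)v_0+tv_1$ is one for $V_t$.

Second, let $M$ and $M'$ be skew $5\times5$ matrices of linear forms whose Pfaffians generate the same ideal of codimension three.
Then they are congruent.
Indeed, after a congruence they have the same vector $u$ of Pfaffians.
The columns of each matrix form a basis of the linear syzygies of $u$, so $M'=MU$ with $U$ constant.
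From $MUu=0$ we see that $Uu$ is proportional to $u$, so $U$ is a scalar.

Now let $V$ be of type (D) and of degree $d$. Set $\mc E:=f_*\O_V(-K_V)=\bigoplus\O_{\P^1}(a_i)$.
By TABLE~\ref{table}, all $a_i\le1$, and at most two of them equal 1.
So the positive summands have at most four independent sections.
The section $s$ is general in a subspace of dimension $g+2\ge6$.
Hence it has a non-zero component in a trivial summand, and
\[\mc E=\mc E_0\oplus\O\cdot s,\quad\text{where }\mc E_0:=f_*\O_{S_0}(-K_V).\]
Since $\Ext^1(\mc E_0,\O)=0$, the corresponding bundle of $V'$ splits in the same way.
Thus $V$ and $V'$ lie in $\P(\mc E)$ and have the same section $S_0$ by $s=0$.

The fibers are integral Gorenstein del Pezzo surfaces \cite{Cut88,Fuj90}.
For $d=3,4,5$, they are defined by a cubic, by two quadrics, and by five Pfaffians, respectively.
Reduction modulo $s$ identifies the bundle $\mc Q$ of these equations with the bundle of equations of $S_0$.

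For $d=3$ or $4$, the threefolds $V$ and $V'$ are given by two liftings $q,q'\colon\mc Q\to\Sym^\bullet\mc E$.
We define $V_t$ by $(1-t)q+tq'$.

For $d=5$, the second remark shows that the skew matrices of the fibers span a canonical line subbundle $\mc L\subset\bigwedge^2\mc Q\otimes\mc E$.
It maps isomorphically onto the analogous subbundle for $S_0$.
So $V$ and $V'$ are given by maps $M,M'\colon\mc L\to\bigwedge^2\mc Q\otimes\mc E$ which agree modulo $s$.
We define $V_t$ by the Pfaffians of $(1-t)M+tM'$.

These families are flat because the codimension is the expected one, and their equations have the form \eqref{eq:linear}. \bbox

\subsection{Case (F)}\label{ss:F}
Let $R(\cdot)$ denote the section ring of the ample generator of $\Pic(V)=\Pic(V')$.
We have $R(V)/(s)=R(S_0)=R(V')/(s)$.
Write $R(S_0)=P/I$ with $P$ a graded polynomial ring on minimal generators.
Then $R(V)$ and $R(V')$ are quotients of $P[s]$.

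The threefolds $V$ and $V'$ are factorial and terminal, with the same index and degree.
By \cite{Fuj90}, \cite[Theorem~6.5]{Muk02} and \cite[Theorem~1.1]{BKM25}, there are three possibilities.

\smallskip
(a) \textit{The rings are complete intersections.}
This holds for $\P^3$, the quadric, index two and degree at most 4, and index one and genus at most 5.
We lift a regular sequence generating $I$ to the ideals of $V$ and of $V'$, and interpolate the two liftings linearly.

\smallskip
(b) \textit{Index two and degree $5$, or index one and genus $6$.}
Then
\[R(V)=P[s]/(\Pf M,q)\quad\text{and}\quad R(V')=P[s]/(\Pf M',q'),\]
where $M,M'$ are skew $5\times5$ matrices of linear forms and $q,q'$ have degree two.
The minimal resolution of $P/I$ is the tensor product of a Pfaffian complex and a Koszul complex.
So the linear syzygies of $I$ single out the span of the five Pfaffians.
By the second remark in \S\ref{ss:D}, we can arrange that $M\equiv M'$ and $q\equiv q'$ modulo $s$.
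We interpolate both linearly.

\smallskip
(c) \textit{Index one and genus $\gamma\in\{7,8,9,10,12\}$.}
Let $C\subset\P^{\gamma-1}$ be a non-singular hyperplane section $\{u=0\}$ of $S_0$, and let $N_C$ be its normal bundle.

\begin{lem}\label{universal}
We have $H^0(N_C(-2))=0$.
Moreover, $C$ is a linear section of an arithmetically Gorenstein variety $\Sigma\subset\P^r$ such that differentiating the equations of $\Sigma$ gives a surjection $\C^{r+1}\to H^0(N_C(-1))$.
\end{lem}
\begin{proof}
Let $\gamma=12$.
The assertion holds for every curve of genus at least 11 and Clifford index at least 3, with $\Sigma$ its universal extension \cite{CDS20}.
A canonical curve has Clifford index at least 3 if and only if its ideal is generated by quadrics with linear syzygies \cite{Voi88,Sch91}.
So this property is the same for all non-singular curve sections of $V$.
It holds for the sections of a very general anti-canonical surface, since that surface has Picard group $\Z K_V$ \cite{RS09,Laz86}.

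Let $\gamma\le10$. We take for $\Sigma$ the homogeneous Mukai variety of which $V$ is a linear section.
It is the spinor tenfold, $\mathrm{Gr}(2,6)$, $\mathrm{LG}(3,6)$, or the adjoint variety of $G_2$.
Set $n:=\dim\Sigma$, so that $K_\Sigma=\O(2-n)$. Let $N_\Sigma$ be its normal bundle, and let $k\in\{1,2\}$.
Bott's theorem gives $H^1(T_\Sigma(-k))=0$, and $H^p(\Omega^1_\Sigma(j))=0$ for $p,j>0$.
By the Euler and normal bundle sequences, the first vanishing shows that $H^0(\O_\Sigma(1-k))^{r+1}\to H^0(N_\Sigma(-k))$ is surjective.
Since $N_C=N_\Sigma|_C$, the Koszul complex reduces the lemma to
\[H^i(N_\Sigma(-k-i))=0\quad\text{for }1\le i\le n-1.\]

For $i\le n-2$, this group injects into $H^{i+1}(T_\Sigma(-k-i))$.
The latter is dual to $H^p(\Omega^1_\Sigma(j))$, where $p=n-1-i\in[1,n-2]$ and $j=k+1-p$.
It vanishes for $j>0$ by the above, for $j<0$ by Akizuki--Nakano vanishing, and for $j=0$ because then $p\ge2$.

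For $i=n-1$, the group is dual to $H^1(N_\Sigma^\vee(k+1))$.
This vanishes because $\Sigma$ is projectively normal and its Gaussian maps are surjective \cite{Kum92}.
\end{proof}

Let $x$ denote the coordinates of $\P^{\gamma-1}$.
Each quadric $h(x)$ through $C$ lifts uniquely to a quadric
\[h(x)+uh_1(x)+sh_2(x)+h_3(u,s)\]
through $V$, and these quadrics define $V$.
The maps $h\mapsto h_1$ and $h\mapsto h_2$ are elements of $H^0(N_C(-1))$.
They determine $h_3$, since the coefficients of the difference of two choices lie in $H^0(N_C(-2))=0$.

Lift these two elements to vectors $a,b\in\C^{r+1}$.
The preimage of the affine cone over $\Sigma$ under $(x,u,s)\mapsto x+ua+sb$ is a flat extension of the cone over $C$ with the same $h_1$ and $h_2$.
So it is the cone over $V$.
In the same way $V'$ is given by vectors $a,b'$. We can use the same $a$ because $h_1$ depends only on $S_0$.
We define $V_t$ by $a$ and $(1-t)b+tb'$.

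\smallskip
In all three cases $s$ is a regular element with quotient $R(S_0)$, so the family is flat. Its equations have the form \eqref{eq:linear}.
This completes the proof of Proposition~\ref{pencil}. \bbox

\subsection{Proofs of Theorems \ref{torelli} and \ref{main}}
\begin{proof}[Proof of Theorem~\ref{torelli}]
We construct by induction a flat projective family over $T$ which contains $S_i\times T$ and has fibers $W_i$ and $W'_i$ at $0$ and $1$.
We shrink $T$ around $0$ and $1$ when necessary.
For $i=0$ this is Proposition~\ref{pencil}.

Suppose that the next center is a point $p\in S_i$.
By \S\ref{ss:compare} it is the same for both threefolds.
Either all fibers are non-singular at $p$, or by Proposition~\ref{pencil}~(2) all have a hypersurface double point there.
Since the multiplicity is constant, the blowing-up of $\{p\}\times T$ is flat over $T$ and restricts to the blowing-up of $p$ on each fiber.
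It contains $\Bl_pS_i\times T=S_{i+1}\times T$.

Suppose that the next centers are curves $C$ and $C'$.
They are non-singular and linearly equivalent on $S$.
We join them by a pencil $\{C_t\}$, which is constant if $C=C'$.
After shrinking $T$, all $C_t$ are non-singular, and we blow up this family of curves.

The last family has fibers $X$ and $X'$.
Being of the principal series is an open condition, and so is the triviality of $K+S$. This proves the first assertion.
The Kodaira--Spencer classes of this family of pairs lie in $H^1(T_{X_t}(-S))=H^1(\Omega^2_{X_t})$.
If $h^{1,2}(X)=0$, they vanish, so the family of pairs is locally trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Flops change neither $h^0$ nor $S$. So (i) and (ii) are necessary, by Lemma~\ref{invariance}.

Conversely, assume (i) and (ii), and let $S$ be a very general point of the common component of $\mc K$.
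By Theorem~\ref{K3}~(2), we can deform $X$ and $X'$ so that both contain $S$, compatibly with $\theta$, and so that $S$ is general in $|-K_X|$.
By Lemmas~\ref{invariance} and \ref{cones}, condition (i) still holds and $X$ is still not exceptional.
Theorem~\ref{torelli} now joins $X$ and $X'$ by flops and a deformation.
The induced isomorphism of Picard groups commutes with restriction to $S$. So it equals $\theta$ by Theorem~\ref{K3}~(1).

The last two assertions follow from Lemma~\ref{cones} and Theorem~\ref{K3}~(3).
\end{proof}

\end{document}
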